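\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\spair}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\indI}{\mathcal{I}}
\newcommand{\coef}{c_{\vec r,\vec s}^{\,\vec t,(\varphi,\psi)}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Lattice paths and Euler's formula]{A lattice path proof of the generalized Euler decomposition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the explicit shuffle formula of Guo and Xie, which extends Euler's decomposition formula to multiple zeta values and multiple polylogarithms of any depth. Each coefficient in the formula is the number of lattice paths containing a prescribed list of edges, and its binomial factors count the ways to go from one of these edges to the next.
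\medskip

\noindent
MSC classes: 11M32, 05A19.
\smallskip

\noindent
Keywords: shuffle product, lattice paths, Euler's decomposition formula, multiple zeta values, multiple polylogarithms.
\end{abstract}

\maketitle

\section{Introduction}

For integers $r,s\geq 2$, Euler's decomposition formula states that
\begin{equation}
\zeta(r)\zeta(s)=\sum_{\substack{t_1\geq 2,\ t_2\geq 1\\ t_1+t_2=r+s}}
\bigg[\binom{t_1-1}{r-1}+\binom{t_1-1}{s-1}\bigg]\zeta(t_1,t_2).
\label{eq:euler}
\end{equation}
Guo and Xie~\cite{GX} extended it to the product of any two multiple zeta values (MZVs) or multiple polylogarithm values. They did so by finding an explicit formula for the {\bf shuffle product} of two words, with coefficients that are products of binomial coefficients. Comparison with the quasi-shuffle product then makes the {\bf double shuffle relations} explicit. The aim of this paper is to prove their formula, in its full generality, by a direct count.

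The original proof is an induction on the weight in four cases, prepared by five lemmas on the coefficients and their index sets~\cite[Sections 3 and 4]{GX}. See~\cite{IKZ} for the shuffle relation in terms of generating series, \cite{GX2,KMT} for its connection with partial fractions, and~\cite{GLM} for formulas for special families of MZVs.

The simplest earlier proof that we know, and the closest to ours, is due to Li and Qin~\cite[Theorem 2.1]{LQ}. They treat MZVs and remark that their method also gives the general formula. They first shuffle the letters other than $x_0$, and then count the ways to fill in the blocks of $x_0$'s. They trace this combinatorial approach to Hoang Ngoc Minh; for a shuffle count proving Eq.~(\ref{eq:euler}), see also~\cite[Section 5]{BBBL1}. The work in their proof lies in finding how many letters of each block come from each of the two words. For this they cut the shuffle into maximal runs, distinguish four cases according to the first and the last run, and solve a recursion by induction on the runs.

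In this paper we group the terms of the shuffle product as Li and Qin do, but we show that there is no recursion to solve. Draw a shuffle as a lattice path, as is classical (see for instance~\cite[Section 1]{Lo}). If the $R$-th letter of the first word is the $T$-th letter of the shuffle, then the path arrives at the point
$$(R,\,T-R)$$
by an east step, whatever it did before. So each group of terms is the set of all paths containing some explicitly known edges, and the formula can be read off from the coordinates of these edges. The runs, the four cases and the induction on runs all disappear, and no condition for the vanishing of a coefficient is needed.

As an example, the terms of $\zeta(r)\zeta(s)$ correspond to the paths from $(0,0)$ to $(r,s)$. Suppose that a path first reaches the right side of the rectangle at step $t_1<r+s$. It then arrives at $(r,t_1-r)$ by an east step, which it can do in $\binom{t_1-1}{r-1}$ ways, and its remaining steps are forced. The paths that reach the top side first give the other binomial coefficient in Eq.~(\ref{eq:euler}).

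\smallskip

The paper is arranged as follows. Section~\ref{sec:main} states the two forms of the formula (Theorem~\ref{thm:rho} and Theorem~\ref{thm:eta}), followed by their application to special values and an example. Section~\ref{sec:lem} proves two standard facts on lattice paths, and Section~\ref{sec:proof} proves the theorems. These proofs use no outside result. The appendix, Section~\ref{sec:app}, derives the form of the formula that is indexed by permutations.

\section{The main theorems, an application and an example}
\label{sec:main}

The definitions and statements in Sections~\ref{ss:frame}--\ref{ss:app} are those of Guo and Xie~\cite[Section 2]{GX}, in slightly lighter notation.

\subsection{The shuffle framework}
\label{ss:frame}

Let $G$ be a set, and consider words in an alphabet consisting of a letter $x_0$ and further letters $x_b$, $b\in G$. The {\bf shuffle product} $\sha$ is the bilinear product on the free abelian group on these words that has the empty word $1$ as its unit and satisfies
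\begin{equation}
(\alpha u)\sha(\beta v)=\alpha\,(u\sha \beta v)+\beta\,(\alpha u\sha v)
\label{eq:rec}
\end{equation}
for letters $\alpha,\beta$ and words $u,v$. The words that do not end in $x_0$, including $1$, span a subalgebra $\calh_1$.

Let $\calh(\widehat G)$ be the free abelian group on $1$ and the symbols $\spair{\vec s}{\vec b}$, where $\vec s\in\ZZ_{\geq1}^k$, $\vec b\in G^k$ and $k\geq 1$. The linear bijection
$$
\rho:\calh_1\to\calh(\widehat G),\qquad
x_0^{s_1-1}x_{b_1}\cdots x_0^{s_k-1}x_{b_k}\mapsto\spair{\vec s}{\vec b},\quad 1\mapsto 1,
$$
carries $\sha$ to the product $\mu\sha_\rho\nu:=\rho\big(\rho^{-1}(\mu)\sha\rho^{-1}(\nu)\big)$.

When $G$ is an abelian group, the map
$$
\theta(b_1,\dots,b_k)=\Big(\frac1{b_1},\frac{b_1}{b_2},\dots,\frac{b_{k-1}}{b_k}\Big)
$$
is a bijection of $G^k$. Applied to the lower rows of the symbols, it gives a linear bijection $\theta$ of $\calh(\widehat G)$ fixing $1$. Put $\eta=\theta\circ\rho$ and $\mu\sha_\eta\nu:=\eta\big(\eta^{-1}(\mu)\sha\eta^{-1}(\nu)\big)$.

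\subsection{The two forms of the formula}
\label{ss:main}

Write $[k]=\{1,\dots,k\}$. For $k,\ell\geq1$, let $\indI_{k,\ell}$ be the set of pairs $(\varphi,\psi)$ of strictly increasing maps $\varphi:[k]\to[k+\ell]$ and $\psi:[\ell]\to[k+\ell]$ whose images partition $[k+\ell]$. Given such a pair, call $i\in[k+\ell]$ a {\bf switch} if $i\geq2$ and the indices $i-1$ and $i$ lie in different images. For vectors $\vec a$ and $\vec b$ of lengths $k$ and $\ell$, let $\vec a\sha_{(\varphi,\psi)}\vec b$ be the vector with $a_j$ in place $\varphi(j)$ and $b_j$ in place $\psi(j)$.

Let $\vec r\in\ZZ_{\geq1}^k$, $\vec s\in\ZZ_{\geq1}^\ell$ and $\vec t\in\ZZ_{\geq1}^{k+\ell}$, and put $\vec h=\vec r\sha_{(\varphi,\psi)}\vec s$. We write $R_i,S_i,T_i,H_i$ for the sums of the first $i$ components of $\vec r,\vec s,\vec t,\vec h$, and $|\vec r|$ for the sum of all components of $\vec r$. Define
\begin{equation}
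\coef=\prod_{i=1}^{k+\ell}c(i),\qquad
c(i)=\begin{cases}
\dbinom{t_i-1}{h_i-1}&\text{if $i$ is not a switch},\\[3ex]
\dbinom{t_i-1}{T_i-H_i}&\text{if $i$ is a switch}.
\end{cases}
\label{eq:coef}
\end{equation}
Here $\binom{a}{b}=0$ unless $0\leq b\leq a$.

\begin{theorem}[{\cite[Theorem 2.1]{GX}}]
Let $G$ be a set and let $k,\ell\geq1$. For $\vec r\in\ZZ_{\geq1}^k$, $\vec s\in\ZZ_{\geq1}^\ell$, $\vec a\in G^k$ and $\vec b\in G^\ell$, we have
\begin{equation}
\spair{\vec r}{\vec a}\sha_\rho\spair{\vec s}{\vec b}
=\sum_{\substack{(\varphi,\psi)\in\indI_{k,\ell}\\ \vec t\in\ZZ_{\geq1}^{k+\ell},\ |\vec t|=|\vec r|+|\vec s|}}
\coef\spair{\vec t}{\vec a\sha_{(\varphi,\psi)}\vec b}.
\label{eq:rho}
\end{equation}
\label{thm:rho}
\end{theorem}

For an abelian group $G$ and $\vec w\in G^k$, $\vec z\in G^\ell$, define
\begin{equation}
(\vec w\star_{(\varphi,\psi)}\vec z)_i=\begin{cases}
w_j&\text{if $i=\varphi(j)$ is not a switch},\\
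z_j&\text{if $i=\psi(j)$ is not a switch},\\
(w_1\cdots w_j)/(z_1\cdots z_{i-j})&\text{if $i=\varphi(j)$ is a switch},\\
(z_1\cdots z_j)/(w_1\cdots w_{i-j})&\text{if $i=\psi(j)$ is a switch}.
\end{cases}
\label{eq:star}
\end{equation}
(In the second case, the arXiv version of~\cite{GX} has $i-1\in\im(\varphi)$, a misprint for $i-1\in\im(\psi)$.)

\begin{theorem}[{\cite[Theorem 2.2]{GX}}]
Let $G$ be an abelian group and let $k,\ell\geq1$. For $\vec r\in\ZZ_{\geq1}^k$, $\vec s\in\ZZ_{\geq1}^\ell$, $\vec w\in G^k$ and $\vec z\in G^\ell$, we have
\begin{equation}
\spair{\vec r}{\vec w}\sha_\eta\spair{\vec s}{\vec z}
=\sum_{\substack{(\varphi,\psi)\in\indI_{k,\ell}\\ \vec t\in\ZZ_{\geq1}^{k+\ell},\ |\vec t|=|\vec r|+|\vec s|}}
\coef\spair{\vec t}{\vec w\star_{(\varphi,\psi)}\vec z}.
\label{eq:eta}
\end{equation}
\label{thm:eta}
\end{theorem}

\subsection{Application to special values}
\label{ss:app}

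Let $G$ be the group of complex numbers of modulus $1$. Call $\spair{\vec s}{\vec z}$ {\bf admissible} if $(s_1,z_1)\neq(1,1)$. Such a symbol has the {\bf multiple polylogarithm value}
$$
\Li_{\vec s}(\vec z)=\sum_{n_1>\dots>n_k\geq1}\frac{z_1^{n_1}\cdots z_k^{n_k}}{n_1^{s_1}\cdots n_k^{s_k}}.
$$
A symbol is admissible exactly when its preimage under $\eta$ does not begin with $x_1$. So by Eq.~(\ref{eq:rec}), the span of the admissible symbols is closed under $\sha_\eta$. The shuffle rule for iterated integrals~\cite[Section 5.4]{BBBL2} says that, on this span, the linear map $\spair{\vec s}{\vec z}\mapsto\Li_{\vec s}(\vec z)$ takes $\sha_\eta$ to the product of complex numbers. Applying this map to Eq.~(\ref{eq:eta}) gives the following.

\begin{coro}[{\cite[Corollary 2.4]{GX}}]
If $\spair{\vec r}{\vec w}$ and $\spair{\vec s}{\vec z}$ are admissible, then
$$
\Li_{\vec r}(\vec w)\Li_{\vec s}(\vec z)=\sum\coef\,\Li_{\vec t}\big(\vec w\star_{(\varphi,\psi)}\vec z\big),
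$$
summed over the indices in Eq.~(\ref{eq:eta}) with nonzero coefficient.
\end{coro}

Taking all $w_j$ and $z_j$ equal to $1$ gives the formula for MZVs, and taking them in $\{\pm1\}$ gives the one for alternating Euler sums.

\subsection{An example}
\label{ss:exam}

Let $\vec r=(3,4)$, $\vec s=(4,2)$ and $\vec t=(5,3,3,2)$, with $\im(\varphi)=\{1,4\}$ and $\im(\psi)=\{2,3\}$. Then $\vec h=(3,4,2,4)$, the switches are $2$ and $4$, and
$$
\coef=\binom42\binom21\binom21\binom10=24.
$$
This is the number of paths from $(0,0)$ to $(7,6)$ that contain the four arrows in Figure~\ref{fig:paths}. The first three factors count the ways to cross the shaded squares, and the last part of the path is forced.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\draw[gray!50,very thin] (0,0) grid (7,6);
\filldraw[fill=gray!30] (0,0) rectangle (2,2);
\draw (1,0)--(1,2) (0,1)--(2,1);
\filldraw[fill=gray!30] (3,2) rectangle (4,3);
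\filldraw[fill=gray!30] (4,4) rectangle (5,5);
\draw[thick] (5,6)--(6,6);
\draw[dashed] (3,-.3) node[below]{\small $X=R_1$} -- (3,6.3);
\draw[dashed] (7,-.3) node[below]{\small $X=R_2$} -- (7,6.3);
\draw[dashed] (-.3,4) node[left]{\small $Y=S_1$} -- (7.3,4);
\draw[dashed] (-.3,6) node[left]{\small $Y=S_2$} -- (7.3,6);
\draw[->,ultra thick] (2,2)--(3,2);
\draw[->,ultra thick] (4,3)--(4,4);
\draw[->,ultra thick] (5,5)--(5,6);
\draw[->,ultra thick] (6,6)--(7,6);
\node[below left] at (0,0) {\small $P_0$};
\node[below right] at (3,2) {\small $P_1$};
\node[above left] at (4,4) {\small $P_2$};
\node[above] at (5,6) {\small $P_3$};
\node[above right] at (7,6) {\small $P_4$};
\end{tikzpicture}
\caption{A coefficient as a number of paths.}
\label{fig:paths}
\end{figure}

\section{Preparatory lemmas}
\label{sec:lem}

A {\bf path} is a walk in $\ZZ^2$ made of {\bf east} steps $(1,0)$ and {\bf north} steps $(0,1)$. We denote the two coordinates by $X$ and $Y$. Both facts in this section are classical. The first is the description of the shuffle product as a sum over interleavings~\cite[Section 1.4]{Re}.

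\begin{lemma}
Let $u=u_1\cdots u_m$ and $v=v_1\cdots v_n$ be words with letters $u_p$ and $v_q$. Label each east step ending on the line $X=p$ by $u_p$, and each north step ending on the line $Y=q$ by $v_q$. Then $u\sha v$ is the sum, over all paths from $(0,0)$ to $(m,n)$, of the word read along the path.
\label{lem:paths}
\end{lemma}

\begin{proof}
If one word is empty, there is a single path and it reads the other word. Otherwise, splitting the sum according to the direction of the first step shows that it satisfies the defining recursion in Eq.~(\ref{eq:rec}).
\end{proof}

\begin{lemma}
Let $P\in\ZZ^2$, and let $p,q$ be any integers with $t:=p+q\geq1$. The number of paths from $P$ to $P+(p,q)$ that end with an east step is $\binom{t-1}{p-1}=\binom{t-1}{q}$.
\label{lem:count}
\end{lemma}

\begin{proof}
Such a path is a choice of $q$ north steps among the first $t-1$ steps. If $q<0$ or $q>t-1$, there is no such choice and both binomial coefficients are $0$.
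\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

We reduce Theorem~\ref{thm:eta} to Theorem~\ref{thm:rho} by the same change of variables as in~\cite{GX}, and then prove Theorem~\ref{thm:rho}.

\subsection{The reduction of Theorem~\ref{thm:eta} to Theorem~\ref{thm:rho}}

Put $a_j=(w_1\cdots w_j)^{-1}$ and $b_j=(z_1\cdots z_j)^{-1}$, with $a_0=b_0=1$, so that $\theta(\vec a)=\vec w$ and $\theta(\vec b)=\vec z$. For $i=\varphi(j)$, the $i$-th component of $\theta(\vec a\sha_{(\varphi,\psi)}\vec b)$ is $b_{i-j}/a_j$ if $i$ is a switch and $a_{j-1}/a_j$ if not. For $i=\psi(j)$, the same holds with $a$ and $b$ exchanged. These are the four values in Eq.~(\ref{eq:star}). Since $\theta(\mu\sha_\rho\nu)=\theta(\mu)\sha_\eta\theta(\nu)$ by definition, $\theta$ takes Eq.~(\ref{eq:rho}) to Eq.~(\ref{eq:eta}). \qed

\subsection{Proof of Theorem~\ref{thm:rho}}

Apply Lemma~\ref{lem:paths} to the words
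$$
u=x_0^{r_1-1}x_{a_1}\cdots x_0^{r_k-1}x_{a_k},\qquad
v=x_0^{s_1-1}x_{b_1}\cdots x_0^{s_\ell-1}x_{b_\ell}.
$$
A path from $(0,0)$ to $(R_k,S_\ell)$ has exactly one east step ending on each line $X=R_j$, $j\in[k]$, and exactly one north step ending on each line $Y=S_j$, $j\in[\ell]$. These steps are labelled $x_{a_j}$ and $x_{b_j}$, the last step of the path is one of them, and all other steps are labelled $x_0$. Listing their positions in increasing order as $T_1<\dots<T_{k+\ell}$, we see that there is exactly one index $(\varphi,\psi,\vec t\,)$ of the sum in Eq.~(\ref{eq:rho}) such that
\begin{equation}
\begin{aligned}
&\text{step number $T_{\varphi(j)}$ goes east and ends on $X=R_j$,}&& j\in[k],\\
&\text{step number $T_{\psi(j)}$ goes north and ends on $Y=S_j$,}&& j\in[\ell].
\end{aligned}
\label{eq:type}
\end{equation}
The word read along the path is then sent by $\rho$ to $\spair{\vec t}{\vec a\sha_{(\varphi,\psi)}\vec b}$. So we fix any index $(\varphi,\psi,\vec t\,)$ and show that exactly $\coef$ paths satisfy Eq.~(\ref{eq:type}).

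Step number $T_i$ of any path from the origin ends on the line $X+Y=T_i$. Hence Eq.~(\ref{eq:type}) says precisely that, for each $i\in[k+\ell]$, the path arrives at the point
\begin{equation}
P_i=\begin{cases}
(R_j,\ T_i-R_j)&\text{by an east step, if $i=\varphi(j)$},\\
(T_i-S_j,\ S_j)&\text{by a north step, if $i=\psi(j)$}.
\end{cases}
\label{eq:points}
\end{equation}
Put $P_0=(0,0)$, and note that $P_{k+\ell}=(R_k,S_\ell)$ since $k+\ell$ is $\varphi(k)$ or $\psi(\ell)$. Thus the paths in question are obtained by choosing, independently for each $i$, a path from $P_{i-1}$ to $P_i$ with the prescribed last step. It remains to see that there are $c(i)$ choices.

By the symmetry between $u$ and $v$, we may assume that $i=\varphi(j)$. Write $P_i-P_{i-1}=(p,q)$. Then $p+q=t_i$, so by Lemma~\ref{lem:count} the number of choices is $\binom{t_i-1}{p-1}=\binom{t_i-1}{q}$. If $i$ is not a switch, then $i=j=1$ or $i-1=\varphi(j-1)$, and so, with $R_0=0$,
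$$p=R_j-R_{j-1}=h_i.$$
If $i$ is a switch, then $i-1=\psi(i-j)$, because $[i]$ contains $j$ values of $\varphi$ and $i-j$ values of $\psi$, and so
$$q=T_i-R_j-S_{i-j}=T_i-H_i.$$
In either case the number of choices is the factor $c(i)$ in Eq.~(\ref{eq:coef}). \qed

\begin{remark}
We did not need to ask whether the points $P_i$ lie in the rectangle, or whether they can be joined. Lemma~\ref{lem:count} allows $p$ and $q$ to be negative, so the same argument accounts for the zero coefficients.
\end{remark}

\begin{remark}
The numbers $\beta_i$ and $\gamma_i$ in~\cite[Theorem 2.1]{LQ} are our $p-1$ for $i\in\im(\varphi)$ and our $q-1$ for $i\in\im(\psi)$. In that proof, the first such number in a run is computed from all those in the preceding run, which is the source of the induction. Here they come from the differences of the points in Eq.~(\ref{eq:points}), and each point is found on its own as the intersection of two lines.
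\end{remark}

\section{Appendix: the formula in terms of permutations}
\label{sec:app}

A third form of the formula is given in~\cite[Theorem 5.1]{GX}, and it is a relabelling of Theorem~\ref{thm:rho}. The pairs $(\varphi,\psi)\in\indI_{k,\ell}$ correspond bijectively to the permutations $\sigma$ of $[k+\ell]$ whose inverse increases on $\{1,\dots,k\}$ and on $\{k+1,\dots,k+\ell\}$, by $\sigma^{-1}(j)=\varphi(j)$ and $\sigma^{-1}(k+j)=\psi(j)$. Let $\vec\kappa=(\vec r,\vec s)$ and $\vec g=(\vec a,\vec b)$ be the concatenated vectors. Then $h_i=\kappa_{\sigma(i)}$ and $(\vec a\sha_{(\varphi,\psi)}\vec b)_i=g_{\sigma(i)}$. Put $e_\sigma(i)=1$ if $i$ is a switch and $e_\sigma(i)=0$ otherwise. Since
$$(t_i-1)-(T_i-H_i)=h_i-1-\sum_{j<i}(t_j-h_j),$$
the symmetry of binomial coefficients turns Eq.~(\ref{eq:rho}) into that third form:
$$
\spair{\vec r}{\vec a}\sha_\rho\spair{\vec s}{\vec b}
=\sum_{\sigma,\,\vec t}\Bigg(\prod_{i=1}^{k+\ell}
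\binom{t_i-1}{\kappa_{\sigma(i)}-1-e_\sigma(i)\sum_{j<i}(t_j-\kappa_{\sigma(j)})}\Bigg)
\spair{\vec t}{(g_{\sigma(i)})_i}.
$$

\end{document}
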